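\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inj}{inj}

\title{Euclidean Covariance Matrix Functions on Riemannian Manifolds\\ and the Parity of Conjugate Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $d$-dimensional Riemannian manifold has the transfer property if every isotropic covariance matrix function in $\R^d$ with sufficiently small support remains a covariance matrix function when the geodesic distance replaces the Euclidean one. Round spheres are known to have this property exactly in odd dimensions. We prove that, on an arbitrary complete smooth manifold, it forces every conjugate point to have even multiplicity. It therefore fails for every metric on a closed manifold with nonzero Euler characteristic. Among all metrics on spheres and projective spaces, it holds only for those of constant curvature in odd dimensions. It holds on all compact Lie groups with bi-invariant metrics. We determine the closed manifolds with this property in dimensions up to five, and the locally symmetric ones that have no factor $SU(2q)/Sp(q)$, $q\ge3$, or $E_6/F_4$. The main tool is a regularity theorem of Loewner type for determinants.
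\end{abstract}

\section{Introduction}

Throughout, $M$ is a complete connected $C^\infty$ Riemannian manifold without boundary, of dimension $d=n+1\ge2$, with geodesic distance $\rho$ and injectivity radius $\inj(M)$. It is called closed if it is compact. Geodesics have unit speed. In a parallel orthonormal frame normal to a geodesic $\gamma:\R\to M$, the Jacobi operator is a symmetric $n\times n$ matrix $R(t)$. Let $A(s,t)$ solve
\[
\partial_t^2A+R(t)A=0,\qquad A(s,s)=0,\qquad \partial_tA(s,s)=I_n,
\]
and set
\begin{equation}\label{theta}
\Theta_\gamma(s,t)=\frac{\det A(s,t)}{(t-s)^n},\qquad s,t\in\R .
\end{equation}
This kernel is smooth, symmetric, and equal to one on the diagonal. If $\theta=\dot\gamma(0)$, then $J(r\theta)=\Theta_\gamma(0,r)$ is the Jacobian of the exponential map at $r\theta$. For $t\ne s$, the point $\gamma(t)$ is conjugate to $\gamma(s)$ if $A(s,t)$ is singular. Its multiplicity is $\dim\ker A(s,t)$, which is also the order of the zero of $\Theta_\gamma(s,\cdot)$ at $t$. Table~\ref{tab} lists the first multiplicities for the compact two-point homogeneous spaces.

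\begin{table}[ht]
\centering
\caption{Multiplicity of the first conjugate point and Euler characteristic}\label{tab}
\medskip
\begin{tabular}{|l|c|c|}
\hline
$M$ & multiplicity & $\chi(M)$\\ \hline
$\Sph^d$ & $d-1$ & $1+(-1)^d$\\
$\mathbb P^d(\R)$ & $d-1$ & $(1+(-1)^d)/2$\\
$\mathbb P^d(\mathbb C)$, $d=4,6,\dots$ & $1$ & $d/2+1$\\
$\mathbb P^d(\mathbb H)$, $d=8,12,\dots$ & $3$ & $d/4+1$\\
$\mathbb P^{16}(Cay)$ & $7$ & $3$\\ \hline
\end{tabular}
\end{table}

Let $\bC$ be a continuous function on $[0,\infty)$ whose values are real symmetric $m\times m$ matrices. The kernel $\bC(\rho(x,y))$ is the covariance matrix function of an $m$-variate Gaussian random field on $M$ if and only if
\begin{equation}\label{pd}
\int_M\int_M\bu(x)^T\bC(\rho(x,y))\bu(y)\,dx\,dy\ge0
\end{equation}
for all continuous compactly supported $\bu:M\to\R^m$. Positive definiteness is always understood in this non-strict sense. Denote by $\Phi_d^m(\epsilon)$ the class of those $\bC$ that vanish on $[\epsilon,\infty)$ and satisfy \eqref{pd} in $\R^d$. We say that $M$ has the \emph{transfer property with range} $\epsilon$ if every $\bC\in\Phi^m_d(\epsilon)$, for every $m$, satisfies \eqref{pd} on $M$. It has the \emph{transfer property} if this holds for some $\epsilon>0$, and the \emph{scalar transfer property} if the same is required only for $m=1$. On a manifold with the transfer property, all Euclidean models of short range can be used without change.

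Gneiting \cite{Gneiting} proved scalar transfer for $\Sph^3$ and raised the question for other spheres. Nie and Ma \cite{NieMa} treated the odd-dimensional spheres (see also \cite{FengGe}) and conjectured transfer for the other spaces of Table~\ref{tab}. Lu and Ma \cite[Theorem 4]{LuMa} proved the matrix version for $\Sph^d$ and $\mathbb P^d(\R)$ with $d$ odd, and left even $d$ open. Truncated powers do transfer to every sphere \cite{Lu,Xu}, but Ge \cite{Ge} and Huang and Zhang \cite{HuangZhang} recently showed that scalar transfer fails, at every range, on even-dimensional round spheres. All these works rest on Gegenbauer or Jacobi expansions, which a general manifold does not possess.

Which manifolds have the transfer property, and what geometric fact lies behind the difference between odd and even spheres? Section~2 shows that the parity that matters is that of the multiplicities of conjugate points, and derives topological obstructions. Section~3 establishes transfer on compact Lie groups, of either parity of dimension, and on related spaces. Section~4 combines the two directions into classification results and states what is left open. All theorems and lemmas are proved in Section~5.

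\section{Necessary conditions for the transfer property}

The transfer property with range $\epsilon$ involves only distances below $\epsilon$, and $\epsilon$ may be far smaller than the distance to any conjugate point. Our main theorem shows that it nevertheless controls each geodesic along its whole length.

\begin{theorem}\label{thm1}
Suppose that $M$ has the transfer property. Then, for every geodesic $\gamma$, there is a real analytic correlation function $K_\gamma$ on $\R\times\R$ such that
\[
\Theta_\gamma(s,t)=K_\gamma(s,t)^2,\qquad s,t\in\R .
\]
In particular, $0\le\Theta_\gamma\le1$, the Ricci curvature of $M$ is nonnegative, and every conjugate point in $M$ has even multiplicity.
\end{theorem}

No symmetry, compactness or analyticity of $M$ is assumed. On the unit sphere $\Theta_\gamma(s,t)$ is the $(d-1)$th power of the correlation function $\sin(t-s)/(t-s)$, and it has an analytic square root exactly when $d$ is odd.

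\begin{corollary}
A complete surface with the transfer property is flat.
\end{corollary}

Indeed, multiplicities on a surface are at most one, so there are no conjugate points, and $R\ge0$. If $R(t_0)>0$, the solution of $y''+Ry=0$ with $y(t_0)=1$ and $y'(t_0)=0$ would vanish on both sides of $t_0$, by concavity.

The next obstructions do not refer to the metric.

\begin{theorem}\label{thm2}
Suppose that $M$ has the transfer property.
\begin{itemize}
\item[\textup{(i)}] $\pi_2(M)=0$, and $\pi_{2i}(M)\otimes\Q=0$ for all $i\ge1$.
\item[\textup{(ii)}] If $M$ is closed, then $\chi(M)=0$.
\end{itemize}
\end{theorem}

For closed analytic manifolds, which include all closed homogeneous and locally symmetric spaces, neither the range nor the number of components plays a role. The obstructions above then apply already to scalar covariance functions.

\begin{theorem}\label{thm3}
For a closed real analytic Riemannian manifold $M$, the following statements are equivalent:
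\begin{itemize}
\item[\textup{(i)}] $M$ has the scalar transfer property;
\item[\textup{(ii)}] $M$ has the transfer property with range $\inj(M)$.
\end{itemize}
\end{theorem}

\begin{example}
By Theorem~\ref{thm2}, no metric has the transfer property on an even-dimensional manifold of Table~\ref{tab}, or on a complex or quaternionic Grassmannian. The same is true for the real Grassmannians other than projective spaces, since they have $\pi_2\neq0$. Theorem~\ref{thm1} excludes, through the Ricci curvature, the hyperbolic spaces and the cones of nonsingular covariance matrices of order at least two with the affine invariant metric.
\end{example}

Theorem~\ref{thm1} is obtained from three lemmas. The first extracts a one-dimensional condition from \eqref{pd}, the second converts that condition into analyticity, and the third carries it along the whole geodesic.

\begin{lemma}\label{lem1}
If $M$ has the transfer property, then for each geodesic $\gamma$ and each $s_0\in\R$ the kernel $\Theta_\gamma^{1/2}$ is positive definite on an open interval containing $s_0$.
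\end{lemma}

\begin{lemma}\label{lem2}
Let $S$ be a $C^\infty$ function near $0\in\R$ whose values are real symmetric $n\times n$ matrices, with $S'(0)=I_n$. If the scalar kernel
\begin{equation}\label{kdef}
k(s,t)=\det\frac{S(s)-S(t)}{s-t}
\end{equation}
is positive definite near $0$, then $S$ is real analytic near $0$.
\end{lemma}

\begin{lemma}\label{lem3}
Let $K$ be real analytic on a neighbourhood of the diagonal of $\R^N\times\R^N$, and positive definite on an open ball $B$. Then $K|_{B\times B}$ extends to a real analytic positive definite kernel on $\R^N\times\R^N$.
\end{lemma}

For $n=1$, Lemma~\ref{lem2} is part of Loewner's theorem \cite{Loewner}. For $n\ge2$ its hypothesis is nonlinear in $S$, and a single scalar kernel has to control all the entries. Pick functions and Loewner's theorem have been applied to the Jacobi equation before, in the study of adapted complex structures \cite{Aguilar,LempertSzoke}. Lemma~\ref{lem3} is a classical continuation principle, and its proof is included for completeness.

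\section{Covariance matrix functions on compact Lie groups and related spaces}

On a compact Lie group all multiplicities are even, whatever the dimension, and here transfer does hold.

\begin{theorem}\label{thm4}
Let $M$ be closed, with universal cover isometric to
\begin{equation}\label{model}
\R^{j}\times G\times\Sph^{d_1}\times\dots\times\Sph^{d_l},
\end{equation}
where $G$ is a simply connected compact Lie group with a bi-invariant metric, the spheres are round, of any radii and of odd dimensions $d_i\ge3$, and any of the factors may be absent. Then $M$ has the transfer property with range $\inj(M)$. In particular, this holds for every compact connected Lie group with a bi-invariant metric.
\end{theorem}

This is the easier direction. For the spherical factors the proof uses the result of \cite{LuMa,NieMa}. For $G$ it uses Kirillov's character formula, in the manner of the wrapping map of Dooley and Wildberger \cite{DW}.

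\begin{example}
Give $SO(q)$, $q\ge3$, the metric induced by the Frobenius norm. Then $d=q(q-1)/2$ and the injectivity radius is $\sqrt2\,\pi$. Every Wendland function \cite{Wendland} for $\R^d$, of any order of smoothness, and every matrix model for $\R^d$, is thus valid on $SO(q)$ once its support is scaled into $[0,\sqrt2\,\pi]$. The same holds on $U(q)$ with $d=q^2$ and support in $[0,\pi]$.
\end{example}

\section{Closed manifolds with the transfer property}

In the following three classes, Theorem~\ref{thm4} accounts for all the examples.

\begin{theorem}\label{thm5}
Let $M$ be closed.
\begin{itemize}
\item[\textup{(i)}] If $M$ is homotopy equivalent to a space of Table~\ref{tab}, then it has the transfer property if and only if $d$ is odd and $M$ has constant sectional curvature.
\item[\textup{(ii)}] If $d\le5$, then $M$ has the transfer property if and only if its universal cover is, up to scale, isometric to $\R^d$, $\Sph^3\times\R^{d-3}$, or $\Sph^5$.
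\item[\textup{(iii)}] If $M$ is locally symmetric, and its universal cover has no factor $SU(2q)/Sp(q)$, $q\ge3$, or $E_6/F_4$, then $M$ has the transfer property if and only if this cover is of the form \eqref{model}.
\end{itemize}
\end{theorem}

Part (i) shows that the theorem of Lu and Ma is rigid: it survives no deformation of the metric away from constant curvature. By Theorem~\ref{thm3}, even scalar transfer fails at every range on a nonround ellipsoid or Berger sphere. The geometric step is the next lemma.

\begin{lemma}\label{lem4}
A closed Riemannian manifold that is homotopy equivalent to $\Sph^d$, $d\ge2$, and whose conjugate points all have even multiplicity is a round sphere of odd dimension.
\end{lemma}

Manifolds with even multiplicities are pointwise taut in the sense of Terng and Thorbergsson \cite{TT}. The proof of Lemma~\ref{lem4} reduces it to the Blaschke theorem for spheres by arguments of the kind used in \cite{Leitschkis,TT,Warner}.

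The classification is not complete for $d\ge6$. We do not know whether a manifold with the transfer property must be locally symmetric. The two types of factor excluded in Part (iii) satisfy the conclusion of Theorem~\ref{thm1}, and we have not decided whether they have the transfer property. Finally, unless $M$ is closed and analytic, our proof of Theorem~\ref{thm1} needs matrix functions, and we do not know whether scalar transfer would suffice.

\section{Proofs}

\subsection{Proof of Lemma \ref{lem1}}

Shift the parameter so that $s_0$ is positive and smaller than the injectivity radius at $p=\gamma(0)$. Then $\varphi=\rho(p,\cdot)$ is smooth near $\gamma(s_0)$. Write $\Sph_x$ for the unit sphere in $T_xM$. For $\sigma\in\Sph_p$ let $\gamma_\sigma(s)=\exp_p(s\sigma)$, and let $\beta_\sigma(s)=\det A(0,s)$ along $\gamma_\sigma$. The volume element near $\gamma(s_0)$ is $\beta_\sigma(s)\,ds\,d\sigma$.

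Take a small neighbourhood $V$ of $\gamma(s_0)$, and a small $r_0>0$ below both the transfer range and the injectivity radii at the points of $V$. Let $B\subset\R^d$ be the ball with centre $0$ and diameter $r_0$. For continuous $F$ with compact support in $B\times V$, define
\[
Q(F)=\int_{\R^d}\int_M\overline{F(z,x)}\int_0^{r_0}r^n\int_{\Sph^n}\int_{\Sph_x}F(z+r\omega,\exp_xr\theta)\,J(r\theta)\,d\theta\,d\omega\,dr\,dx\,dz .
\]
If $F=\sum_{i=1}^mg_i(z)u_i(x)$, with real factors supported in $B$ and $V$, then $Q(F)$ is the left-hand side of \eqref{pd} for
\[
C_{ij}(r)=\int_{\Sph^n}\int_{\R^d}g_i(z)g_j(z+r\omega)\,dz\,d\omega .
\]
This matrix function is symmetric and vanishes for $r\ge r_0$. It belongs to $\Phi_d^m(r_0)$, being a multiple of the average over rotations of the covariance matrix function of a moving average. Hence $Q(F)\ge0$. By uniform approximation and separation of real and imaginary parts,
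\begin{equation}\label{Qpos}
\operatorname{Re}Q(F)\ge0\qquad\text{for all complex }F .
\end{equation}

We apply this to $F_\lambda=a(z,x)e^{\mathrm i\lambda(\varphi(x)-z_1)}$, with real $a\in C_c^\infty(B\times V)$, and let $\lambda\to\infty$. The integral over $\Sph^n\times\Sph_x$ has phase $\lambda r\Psi$, where
\[
\Psi(\omega,\theta)=\frac{\varphi(\exp_xr\theta)-\varphi(x)}{r}-\omega_1 .
\]
This function is smooth in all variables up to $r=0$, where it equals $\langle\nabla\varphi(x),\theta\rangle-\omega_1$. For small $r_0$ and $V$ it therefore has exactly four critical points, and they are uniformly nondegenerate. They are $\omega=\pm e_1$, $\theta=\pm\nabla\varphi(x)$, because the two terms of $\Psi$ take their extreme values $\pm1$ there.

By stationary phase with parameters \cite[Section 7.7]{Hormander}, the integral over $\Sph^n\times\Sph_x$, multiplied by $(\lambda r/2\pi)^n$, is a sum of four bounded terms and an error $O(\min\{1,(\lambda r)^{-1}\})$. The error disappears in the limit by dominated convergence. The two critical points with opposite signs carry factors $e^{\pm2\mathrm i\lambda r}$, and their terms disappear by the Riemann--Lebesgue lemma.

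At the other two points $\Psi=0$, and the Hessian has signature zero, since one term of $\Psi$ has a maximum and the other a minimum. To compute its determinant, let $x=\gamma_\sigma(s)$ and $t=s\pm r$. Write $A=A(s,t)$ and $P=A(0,t)$ along $\gamma_\sigma$, with primes for derivatives in $t$. The geodesic spheres about $p$ and about $x$ are tangent at $\gamma_\sigma(t)$, with symmetric shape operators $P'P^{-1}$ and $A'A^{-1}$. Thus the Hessian of $\theta\mapsto\varphi(\exp_xr\theta)$ is
\[
A^T(P'P^{-1}-A'A^{-1})A=A^TP^{-T}(P'^TA-P^TA')=-A^TP^{-T}A(0,s)^T,
\]
where the constant Wronskian has been evaluated at $t=s$. Consequently
\[
|\det\operatorname{Hess}\Psi|=\Theta_{\gamma_\sigma}(s,t)\,\beta_\sigma(s)/\beta_\sigma(t).
\]
The amplitude contains the factor $J=\Theta_{\gamma_\sigma}(s,t)$, so $(\lambda/2\pi)^nQ(F_\lambda)$ converges to
\[
\int a(z,\gamma_\sigma(s))\,a(z+(t-s)e_1,\gamma_\sigma(t))\,\{\beta_\sigma(s)\beta_\sigma(t)\Theta_{\gamma_\sigma}(s,t)\}^{1/2}\,ds\,dt\,d\sigma\,dz .
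\]

Now choose
\[
a(z,\gamma_\sigma(s))=\beta_\sigma(s)^{-1/2}\,u(s)\,v(\sigma)\,g(z-(s-s_0)e_1),
\]
where $u,v,g$ are real and smooth, are supported in fixed small neighbourhoods of $s_0$, $\dot\gamma(0)$ and $0$, and $\int g^2=1$. Then \eqref{Qpos} gives
\[
\int v(\sigma)^2\iint u(s)u(t)\,\Theta_{\gamma_\sigma}(s,t)^{1/2}\,ds\,dt\,d\sigma\ge0 .
\]
Letting $v^2$ concentrate at $\dot\gamma(0)$ proves the lemma.

\subsection{Proof of Lemma \ref{lem2}}

We bound the derivatives of $S$ by induction on their order, using powers of one cutoff function as weights, as in Kato's proof of analyticity for elliptic equations \cite{Kato}. Positive definiteness enters twice: the Cauchy--Schwarz inequality controls the trace of a high derivative, and an energy identity then controls the whole matrix.

\medskip\noindent\emph{Step 1. Notation.}
For a smooth kernel $g(s,t)$, let $g_{\alpha,\beta}(x)$ be the coefficient of $u^\alpha v^\beta$ in the formal Taylor series of $g(x+u,x+v)$, and put $\tau=s-t$. From $g_{\alpha,\beta}'=(\alpha+1)g_{\alpha+1,\beta}+(\beta+1)g_{\alpha,\beta+1}$ we get
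\[
(\tau^2g)_{j+1,j+1}=g_{j-1,j+1}-2g_{j,j}+g_{j+1,j-1}=-\frac{4j+2}{j+1}\,g_{j,j}+\frac{g''_{j-1,j-1}}{j(j+1)} .
\]
Iteration gives, for $0\le p\le n<j$,
\begin{equation}\label{iter}
(\tau^{2p}g)_{j+p,j+p}=(-1)^pc_{p,j}\,g_{j,j}+\sum_{i=1}^pO(j^{-2i})\,g^{(2i)}_{j-i,j-i},\qquad 1\le c_{p,j}\le4^p,
\end{equation}
with numerical coefficients that do not depend on $g$ or $x$.

Replace $S(x)$ by $S(hx)/h$ with a small $h>0$, so that $k$ is positive definite on a neighbourhood of $[-1,1]$. Applying positive definiteness to difference quotients yields
\begin{equation}\label{cs}
k_{\alpha,\alpha}\ge0,\qquad k_{\alpha,\beta}^2\le k_{\alpha,\alpha}k_{\beta,\beta}.
\end{equation}
Write $S(x)=xI_n+b(x)$ and $b_a=b^{(a+1)}/(a+1)!$ for $a\ge0$. Put $L=(b(s)-b(t))/\tau$, and let $e_l$ denote the sum of the principal minors of order $l$. Then
\begin{equation}\label{expand}
b_a'=(a+2)b_{a+1},\qquad L_{\alpha,\beta}=b_{\alpha+\beta},\qquad k=\sum_{l=0}^ne_l(L).
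\end{equation}
With $w=1-x^2$, the Frobenius norm $|\cdot|$, and all integrals over $[-1,1]$, define
\[
X_a^2=\int w^{2a-2}\left(k_{a,a}+|b_a|^2\right)dx\quad(a\ge1),\qquad \mu_a=\frac{\delta\Lambda^a}{(a+1)^4}\quad(a\ge0).
\]
The numbers $\Lambda\ge1$ and $0<\delta\le1$ will be chosen at the end, depending only on $n$. Below, $c$ denotes constants depending only on $n$, and $c_\Lambda$ constants depending only on $n$ and $\Lambda$. For $1\le l\le n$ and $N\ge0$,
\begin{equation}\label{sum}
\sum_{\substack{a_1+\dots+a_l=N\\ a_1=\max a_i}}\mu_{a_1}\prod_{i=2}^l(a_i+1)^2\mu_{a_i}\le c\,\delta^{l-1}\mu_N,
\end{equation}
because $a_1+1\ge(N+1)/n$ and $\sum(a+1)^{-2}<\infty$.

We claim that $X_a\le\mu_a$ for all $a\ge1$ if $h$ is small. As $h\to0$, each $b_a$, and each $k_{a,a}$ with $a\ge1$, tends to zero uniformly. So we may assume that $\sup|b_0|\le\mu_0$ and that the claim holds for $a<3n+4$. Let $j\ge3n+4$, assume the claim for $a<j$, and put $\kappa=\max\{1,X_j/\mu_j\}$.

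Integrating the derivatives of $w^ab_a$ and $w^{2a}k_{a,a}$ from an endpoint, and using \eqref{cs} with $k_{a,a}'=2(a+1)k_{a+1,a}$, we obtain
\begin{equation}\label{sup}
\sup w^a|b_a|\le c_\Lambda(a+1)\mu_a,\qquad \sup w^{2a}k_{a,a}\le c_\Lambda(a+1)\mu_a^2,\qquad 1\le a\le j-2 .
\end{equation}
The first bound also holds for $a=0$.

\medskip\noindent\emph{Step 2. The trace.}
Take $\alpha=\lfloor j/2\rfloor$ and $\beta=j-\alpha$. By \eqref{expand},
\[
\tr b_j=k_{\alpha,\beta}-\sum_{l\ge2}e_l(L)_{\alpha,\beta}.
\]
By \eqref{cs} and \eqref{sup},
\[
\int w^{2j-2}k_{\alpha,\beta}^2\le X_\beta^2\,\sup w^{2\alpha}k_{\alpha,\alpha}\le c_\Lambda j\mu_\alpha^2\mu_\beta^2\le c_\Lambda\delta^2\mu_j^2 .
\]
The coefficient $e_l(L)_{\alpha,\beta}$ is a signed sum of products of entries of $b_{a_1},\dots,b_{a_l}$ with $\sum a_i=j$. Label the largest index $a_1$. A given list of indices occurs at most $c\prod_{i\ge2}(a_i+1)$ times, since the splittings of $a_2,\dots,a_l$ between $u$ and $v$ determine that of $a_1$. Write $w^{j-1}=w^{a_1-1}\prod_{i\ge2}w^{a_i}$, bound the first factor in $L^2$ by $\kappa\mu_{a_1}$, and bound the others by \eqref{sup}. With \eqref{sum} this gives
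\begin{equation}\label{trace}
\int w^{2j-2}(\tr b_j)^2\le c_\Lambda\delta^2\kappa^2\mu_j^2 .
\end{equation}

\medskip\noindent\emph{Step 3. The energy identity.}
Let $g=e_2(b(s)-b(t))$ and $E=\sum_{l\ge3}\tau^{2n-l}e_l(b(s)-b(t))$. Then
\[
\tau^{2n}k=\tau^{2n}+\tau^{2n-1}\tr(b(s)-b(t))+\tau^{2n-2}g+E .
\]
We take the coefficient of order $(j+n,j+n)$. The first two terms on the right contribute nothing, because $j>n$. Since $2e_2(Y)=(\tr Y)^2-\tr Y^2$ and $b_a$ is symmetric,
\[
g_{a+1,a+1}=|b_a|^2-(\tr b_a)^2 .
\]
Apply \eqref{iter} to $k$ with $p=n$, and to $g$ with $p=n-1$ and $j+1$ in place of $j$. The two leading signs are opposite, so that
\begin{align*}
c_{n,j}k_{j,j}+c_{n-1,j+1}|b_j|^2={}&c_{n-1,j+1}(\tr b_j)^2+(-1)^nE_{j+n,j+n}\\
&+\sum_{i=1}^n\left\{O(j^{-2i})\,k^{(2i)}_{j-i,j-i}+O(j^{-2i})\,g^{(2i)}_{j+1-i,j+1-i}\right\}.
\end{align*}
Both terms on the left are nonnegative. Integrate against $w^{2j-2}$, and in the last sum move all derivatives onto the weight. There are no boundary terms, and
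\begin{equation}\label{weight}
|(w^{2j-2})^{(i)}|\le(4j)^iw^{2j-2-i},\qquad 0\le i\le2n .
\end{equation}
It follows that
\begin{equation}\label{energy}
X_j^2\le c\int w^{2j-2}(\tr b_j)^2+c\left|\int w^{2j-2}E_{j+n,j+n}\right|+c\sum_{i=1}^nX_{j-i}^2 .
\end{equation}

\medskip\noindent\emph{Step 4. The terms of degree at least three.}
Insert into $E$ the formal expansions $\tau=u-v$ and $b(s)-b(t)=u\sum b_au^a-v\sum b_av^a$. This exhibits $E_{j+n,j+n}$ as a combination, with at most $c$ coefficients of size at most $c$, of expressions
\[
\sum_{a_1+\dots+a_l=j+q}\ \ \sum_{a_1'+\dots+a'_{l'}=j-q}b_{a_1}\cdots b_{a_l}\,b_{a'_1}\cdots b_{a'_{l'}} .
\]
Here each $b_a$ stands for one of its entries, $0\le q\le n$, $l,l'\ge1$ and $3\le l+l'\le n$. Consider one product, and relabel so that $a_1$ and $a_1'$ are the largest indices in their groups. Only $a_1$ can exceed $j$.

If $a_1=j+i$ with $1\le i\le q$, write $b_{a_1}=O(j^{-i})b_j^{(i)}$ and integrate by parts $i$ times. By \eqref{expand} and \eqref{weight}, each derivative costs a factor $O(j)$, and either raises another index by one or lowers the exponent of $w$ by one.

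In all cases, then, the integral of the product against $w^{2j-2}$ is bounded by $c$ times a sum of at most $c$ integrals of the form $\int w^{N-2}\prod|b_a|$, where $N$ is the sum of the new indices. Each index has moved by at most $n$. The two distinguished indices now lie in $[1,j]$, and the others are at most $(j+n)/2+n\le j-2$. Give the two distinguished factors the weights $w^{a-1}$ and estimate them in $L^2$, and estimate the others by \eqref{sup}. In terms of the original indices, the result is at most
\[
c_\Lambda\kappa^2\mu_{a_1}\mu_{a_1'}\prod_{i\ge2}(a_i+1)\mu_{a_i}\prod_{i\ge2}(a_i'+1)\mu_{a'_i}.
\]
Summing over each group by \eqref{sum}, and using $l+l'\ge3$ and $\mu_{j+q}\mu_{j-q}\le c\mu_j^2$, we find
\begin{equation}\label{cubic}
\left|\int w^{2j-2}E_{j+n,j+n}\right|\le c_\Lambda\delta\kappa^2\mu_j^2 .
\end{equation}

\medskip\noindent\emph{Step 5. Conclusion.}
Combining \eqref{trace}, \eqref{energy} and \eqref{cubic},
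\[
X_j^2\le(c\Lambda^{-2}+c_\Lambda\delta\kappa^2)\mu_j^2 .
\]
Choose $\Lambda$ with $c\Lambda^{-2}\le1/2$, and then $\delta$ with $c_\Lambda\delta\le1/4$. If $\kappa>1$, the last inequality gives $\kappa^2\le1/2+\kappa^2/4$, which is impossible. This proves the claim. Now \eqref{sup} holds for every $a$, so $|b_a|\le c_\Lambda(2\Lambda)^a$ on $[-1/2,1/2]$, and $S$ is analytic near $0$.

\subsection{Proof of Lemma \ref{lem3}}

Write $K(s,t)=\langle v(s),v(t)\rangle$ on $B\times B$, with $v$ taking values in a real Hilbert space. As $K$ is smooth, so is $v$, and
\begin{equation}\label{hilb}
\|\partial^\nu v(x)\|^2=\partial_s^\nu\partial_t^\nu K(x,x)
\end{equation}
for every multi-index $\nu$. On each bounded subset of $\R^N$ the right-hand side is at most $c^{2|\nu|+2}(\nu!)^2$, for some $c$. Hence $v$ is analytic on $B$.

Let $B'$ be the largest concentric ball to which $v$ extends analytically. Identity \eqref{hilb} persists on $B'$. If $B'$ were bounded, the Taylor series of $v$ at all points of $B'$ would converge in balls of one fixed radius. These series would agree on overlaps, which are convex and meet $B'$, and would extend $v$ to a larger ball. So $B'=\R^N$, and $\langle v(s),v(t)\rangle$ is the required kernel.

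\subsection{Proof of Theorem \ref{thm1}}

Fix a point of $\gamma$, and take its parameter to be $0$. Let $Y$ and $Z$ be the matrix solutions of the Jacobi equation with $Y(0)=Z'(0)=I_n$ and $Y'(0)=Z(0)=0$. Put $S=Y^{-1}Z$ near $0$. Constancy of Wronskians gives $Y^TY'=Y'^TY$ and $Y^TZ'-Y'^TZ=I_n$. Thus $S'=(Y^TY)^{-1}$, $S$ is symmetric, and
\[
A(s,t)=Y(t)(S(t)-S(s))Y(s)^T,
\]
since both sides solve the same initial value problem in $t$. With $k$ as in \eqref{kdef},
\[
\Theta_\gamma(s,t)=\det Y(s)\det Y(t)\,k(s,t).
\]

By Lemma~\ref{lem1} and Schur's product theorem, $\Theta_\gamma$ is positive definite near $0$, and hence so is $k$. By Lemma~\ref{lem2}, $S$ is analytic near $0$. Since $(Y^TY)'=2Y^TY'$, the matrix $Y$ solves the linear equation $Y'=\frac12YS'\,((S')^{-1})'$, whose coefficients are analytic. Therefore $Y$ and $R=-Y''Y^{-1}$ are analytic near $0$. The point was arbitrary, so $R$ is analytic on $\R$ and $\Theta_\gamma$ is analytic on $\R^2$.

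Now $\Theta_\gamma^{1/2}$ is analytic near the diagonal, and positive definite on an interval. Let $K_\gamma$ be the extension given by Lemma~\ref{lem3}. The identity theorem yields $K_\gamma^2=\Theta_\gamma$ on $\R^2$. In particular $K_\gamma(s,s)=1$ and $0\le\Theta_\gamma\le1$, and every zero of $\Theta_\gamma(s,\cdot)$ has even order. Finally,
\[
\Theta_\gamma(s,s+r)=1-\tfrac16r^2\tr R(s)+O(r^3),
\]
so the Ricci curvature $\tr R(s)$ is nonnegative.

\subsection{Proof of Theorem \ref{thm2}}

(i) The conclusions of Theorem~\ref{thm1} pass to the universal cover $\widetilde M$. Let $p\in\widetilde M$, and let $q$ be a regular value of $\exp_p$. The loop space $\Omega\widetilde M$ has the homotopy type of a CW complex with one cell of dimension $i$ for each geodesic of index $i$ from $p$ to $q$. The index is the number of interior conjugate points counted with multiplicity \cite[Theorems 15.1 and 17.3]{Milnor}. Thus all cells have even dimension, and
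\begin{equation}\label{morse}
\#\{\text{geodesics of index $i$ from $p$ to $q$}\}=\dim H_i(\Omega\widetilde M;\Q).
\end{equation}
There are no $1$-cells, so $\pi_2(M)=\pi_1(\Omega\widetilde M)=0$. By the Milnor--Moore theorem \cite[Theorem 21.5]{FHT}, $H_*(\Omega\widetilde M;\Q)$ is the enveloping algebra of $\pi_*(\Omega\widetilde M)\otimes\Q$ and contains it. Hence $\pi_{2i}(M)\otimes\Q=\pi_{2i-1}(\Omega\widetilde M)\otimes\Q=0$.

(ii) We may assume that $d$ is even. Since $M$ is closed with nonnegative Ricci curvature, the theorem of Cheeger and Gromoll \cite{CG} gives an isometry
\begin{equation}\label{split}
\widetilde M=\R^j\times N,\qquad N\text{ closed and simply connected}.
\end{equation}
If $j\ge1$, the Chern--Gauss--Bonnet integrand vanishes identically, and $\chi(M)=0$.

If $j=0$, it suffices to show that $\chi(N)=0$. Let $\nu_T(q)$ be the number of geodesics from $p$ to $q$ of length at most $T$. By Gromov's theorem \cite{Gromov}, \cite[Chapter 5]{Paternain}, there is a constant $c$ such that
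\[
\sum_{i\le l}\dim H_i(\Omega N;\Q)\le\nu_{cl}(q)
\]
for all $l\ge1$ and all regular values $q$. By the area formula and Theorem~\ref{thm1},
\[
\int_N\nu_T(q)\,dq=\int_{\|v\|\le T}|J(v)|\,dv=O(T^d).
\]
So the sum of Betti numbers is $O(l^d)$. By Part (i) and the Poincar\'e--Birkhoff--Witt theorem, $H_*(\Omega N;\Q)$ has the graded dimensions of a polynomial algebra on $\pi_*(\Omega N)\otimes\Q$. The growth bound shows that this algebra has at most $d$ generators.

The minimal model of $N$ \cite{FHT} is therefore an exterior algebra on finitely many generators of odd degree. There is at least one generator, because $H^d(N;\Q)\ne0$. This finite-dimensional complex has Euler characteristic zero, and its cohomology is that of $N$.

\subsection{Proof of Theorem \ref{thm3}}\label{sec:scalar}

Only (i) $\Longrightarrow$ (ii) needs a proof. For real analytic functions $u,v$ on $M$, put
\[
h_{u,v}(r)=\frac1{|\Sph^n|}\int_M\int_{\Sph_x}u(x)\,v(\exp_xr\theta)\,J(r\theta)\,d\theta\,dx,\qquad r\in\R .
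\]
This is an even analytic function, so $h_{u,v}(\|z\|)$ is analytic on $\R^d$. For continuous $f$ vanishing on $[\inj(M),\infty)$, polar coordinates give
\begin{equation}\label{polar}
\int_M\int_Mu(x)f(\rho(x,y))v(y)\,dx\,dy=\int_{\R^d}f(\|z\|)h_{u,v}(\|z\|)\,dz .
\end{equation}
Let $g$ be real, continuous, and supported in a small ball of $\R^d$. Take for $f(\|z\|)$ the average over rotations of the autocorrelation of $g$. Then (i) and \eqref{polar} give
\[
\iint g(z)g(z')h_{u,u}(\|z-z'\|)\,dz\,dz'\ge0 .
\]
By Lemma~\ref{lem3} and the identity theorem, $h_{u,u}(\|z\|)$ is positive definite on all of $\R^d$.

Let $\bu=(u_1,\dots,u_m)^T$ be analytic. By Bochner's theorem and polarization, $\frac12(h_{u_i,u_j}+h_{u_j,u_i})(\|z\|)$ is the Fourier transform of a finite real measure $F_{ij}$. The symmetric matrix measure $(F_{ij})$ is positive definite, since $\sum a_ia_jF_{ij}$ is the spectral measure belonging to $u=\sum a_iu_i$. For $\bC\in\Phi_d^m(\inj(M))$, the Fourier transform $\widehat\bC(\xi)$ of $\bC(\|z\|)$ is a real positive definite matrix. By \eqref{polar}, the left-hand side of \eqref{pd} equals $\sum_{i,j}\int\widehat C_{ij}\,dF_{ij}\ge0$. Analytic functions are dense in $L^2(M)$, and (ii) follows.

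\subsection{Proof of Theorem \ref{thm4}}

We first show that, on each factor of \eqref{model}, the product of a spherical function and the Jacobian is positive definite on the tangent space.

On $\R^j$ this is clear for the characters $e^{\mathrm i\langle\xi,X\rangle}$. An odd-dimensional round sphere has the scalar transfer property \cite{LuMa,NieMa}. If $u$ is a nonzero real spherical harmonic, and $\phi$ is the normalized zonal function of the same degree, then $h_{u,u}(\|X\|)$ is a positive multiple of $\phi(\exp X)J(X)$. This function is positive definite by Subsection~\ref{sec:scalar}.

On $G$, the Jacobian $J$ has an analytic square root $J_0$ on the Lie algebra, with $J_0(0)=1$. Kirillov's formula \cite[Chapter 5]{Kirillov} states that, for each irreducible character $\psi$, the function $J_0(X)\psi(\exp X)$ is the Fourier transform of a positive measure on a coadjoint orbit. This applies to $\psi=1$ as well. Hence
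\[
\psi(\exp X)J(X)=J_0(X)\cdot J_0(X)\psi(\exp X)
\]
is a product of two positive definite functions.

Let $\bC\in\Phi_d^m(\inj(M))$, and note that $\inj(M)\le\inj(\widetilde M)$. Consider a product of a character of $\R^j$, a matrix coefficient of an irreducible representation of $G$, and spherical harmonics. By Schur's lemma and the Funk--Hecke formula, the integral operator on $\widetilde M$ with kernel $C_{ik}(\rho)$ multiplies this product by the $(i,k)$ entry of
\[
\int_{\R^d}\bC(\|X\|)\,\phi(\exp X)J(X)\,dX,
\]
where $\phi$ is the product of the corresponding normalized spherical functions. We have just seen that $\phi(\exp X)J(X)$ is the Fourier transform of a positive measure $\mu$. So this matrix equals $\int\widehat\bC\,d\mu$ and is positive definite. By the Plancherel and Peter--Weyl theorems, \eqref{pd} holds on $\widetilde M$.

It remains to descend to $M$. Given a continuous $\bu$ on $M$, put
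\[
F(x)=\bu(x)^T\int_M\bC(\rho(x,y))\bu(y)\,dy .
\]
Since $\bC$ vanishes beyond $\inj(M)$, the same expression formed on $\widetilde M$ with the lift of $\bu$ is the lift of $F$. If $j=0$, the cover is finite, and $\int_MF\ge0$ follows at once. Otherwise let $D_T\subset\widetilde M$ be the set on which the Euclidean coordinate has norm at most $T$. Apply \eqref{pd}, which extends to $L^2$, to the lift of $\bu$ restricted to $D_T$. Apart from a boundary layer of volume $O(T^{j-1})$, the set $D_T$ is a union of fundamental domains, so that
\[
0\le\frac{\operatorname{vol}D_T}{\operatorname{vol}M}\int_MF+O(T^{j-1}).
\]
Letting $T\to\infty$ gives $\int_MF\ge0$, which is \eqref{pd} on $M$.

\subsection{Proof of Lemma \ref{lem4}}

Call the manifold $N$. Identity \eqref{morse} used only that the multiplicities are even. The homology of $\Omega\Sph^d$ has rank one in the degrees divisible by $n$ and vanishes otherwise. Thus, between $p$ and a regular value $q$ of $\exp_p$, there is exactly one geodesic of index $0$, and none of index strictly between $0$ and $n$.

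A segment without conjugate points is minimizing. Otherwise a small perturbation of it, ending at a regular value by Sard's theorem, would be a second geodesic of index $0$ besides the minimizing one. So each unit vector $\theta$ has a first conjugate time $\ell(\theta)$, which equals its cut time and is therefore continuous in $\theta$. Perturbing a slightly longer segment in the same way shows that the multiplicity at $\ell(\theta)$ is $n$. Hence $n$ is even, $A(0,\ell)=0$, and $\partial_tA(0,\ell)$ is invertible. By the implicit function theorem $\ell$ is smooth.

Fix $p$. For $\theta\in\Sph_p$ let $f(\theta)=\exp_p(\ell(\theta)\theta)$, and let $\eta(\theta)$ be the velocity of the geodesic at that point. For $\xi$ tangent to $\Sph_p$,
\[
df(\xi)=d\ell(\xi)\,\eta,\qquad \nabla_\xi\eta=\partial_tA(0,\ell)\xi .
\]
As the connection has no torsion, $d\ell(\xi_1)\nabla_{\xi_2}\eta=d\ell(\xi_2)\nabla_{\xi_1}\eta$. Since $n\ge2$ and $\partial_tA(0,\ell)$ is invertible, this forces $d\ell=0$ on $\Sph_p$. So $\ell$ depends only on $p$, and the cut locus of $p$ is a single point $p^*$. Moreover $\eta:\Sph_p\to\Sph_{p^*}$ is a local diffeomorphism, and hence onto.

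Let $p$ move with velocity $v$, and let $v^*$ be the velocity of $p^*$. The first variation formula gives
\[
\langle\eta(\theta),v^*\rangle=\langle\theta,v\rangle+d\ell(v),\qquad\theta\in\Sph_p .
\]
Both inner products range over intervals symmetric about $0$, so $d\ell(v)=0$. Thus the cut locus of every point is a single point at a fixed distance, that is, $N$ is a wiedersehen manifold. By the theorem of Berger, Kazdan and Yang \cite[Appendices D and E]{Besse}, \cite{Yang}, an odd-dimensional wiedersehen manifold is a round sphere.

\subsection{Proof of Theorem \ref{thm5}}

In each part sufficiency follows from Theorem~\ref{thm4}. In Part (i) we use here that the fundamental group is finite, so that the constant curvature is positive. Suppose now that $M$ has the transfer property.

(i) By Theorem~\ref{thm2} (ii) and Table~\ref{tab}, $d$ is odd and $\widetilde M$ is a closed homotopy sphere. Theorem~\ref{thm1} and Lemma~\ref{lem4} show that $\widetilde M$ is round.

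(ii) The factor $N$ in \eqref{split} has even multiplicities, and $\pi_2(N)=0$ by Theorem~\ref{thm2} (i). As $\dim N\le5$, the Hurewicz theorem and Poincar\'e duality show that $N$ is a point or a homotopy sphere. In the latter case it is a round $\Sph^3$ or $\Sph^5$, by Lemma~\ref{lem4}.

(iii) In \eqref{split}, $N$ is a product of irreducible simply connected symmetric spaces of compact type. Consider one of them, with restricted roots $\alpha$ of multiplicities $m_\alpha$. Along the geodesic with initial unit vector $H$ in a maximal flat,
\[
\Theta_\gamma(0,t)=\prod_{\alpha>0}\left(\frac{\sin t\alpha(H)}{t\alpha(H)}\right)^{m_\alpha}.
\]
Choose a regular $H$ at which nonproportional roots have irrational ratios. The zero at $t=\pi/\alpha(H)$ then has order $m_\alpha+m_{2\alpha}$, where $m_{2\alpha}=0$ if $2\alpha$ is not a root. By Theorem~\ref{thm1} this number is even for every root $\alpha$, and so every $m_\alpha$ is even. According to the table of multiplicities \cite[Chapter X]{Helgason}, the factor is a compact simple group, an odd-dimensional sphere, $SU(2q)/Sp(q)$ with $q\ge3$, or $E_6/F_4$. The last two are excluded by hypothesis, and $\widetilde M$ is of the form \eqref{model}.

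\end{document}
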